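\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\Ord}{\mathrm{O}}
\newcommand{\stmt}[1]{\medskip\noindent\textbf{#1.}}

\begin{document}

\title{Optimal decoupling of composite states in reaction diffusion models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations indicate that the cubic Sel'kov-Gray-Scott (GS) model is the
large scale limit of a bimolecular theory with two diffusing composites of
lifetime $1/M$. We prove this, and show that the error of that theory is of
order exactly $1/M$. We then construct, for every $k$, a bimolecular theory
with $k$ composites whose error is $\Ord(M^{-k})$, with rate estimates that
hold uniformly at late times and for every system size. In three dimensions
the exponent is optimal: no bimolecular two-scale theory with $k$ diffusing
composites does better. With $2k$ composites the same order is reached under
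strict mass action and with the stoichiometry of the autocatalytic step intact.
Decoupling to any order extends to the positive solutions of every mass action
reaction diffusion system.
\end{abstract}
\maketitle

The rate laws used to describe patterns in chemistry and biology are summaries.
Behind each of them lie elementary collisions and short lived intermediates
which an observer of the pattern never sees. It is natural to ask how well such
a hidden layer can stay hidden, and how many internal species this requires.

A standard place to ask is the model that grew out of Sel'kov's work on
glycolysis~\cite{Selkov} and that of Gray and Scott on autocatalysis~\cite{GS},
known for its stripes and replicating spots~\cite{Pearson}. Its nonlinear step
is $U+2V\to3V$, with rate constant $\lambda$. Measuring concentrations and the
feed $f$ in units of $\lambda^{-1/2}$, its equations are
\begin{align}
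\partial_t v&=R-\mu v+D_v\nabla^2v,\nonumber\\
\partial_t u&=f-R-\nu u+D_u\nabla^2u,
\label{GS}
\end{align}
with $R=uv^2$ and all parameters positive.

Cooper, Ghoshal, Pawling and P\'erez-Mercader~\cite{CGPP} proposed to resolve
the three-body step into composites, much as the Fermi interaction is resolved
into the exchange of a heavy boson. In the present units their modified model
(MGS) is Eq.~\eqref{GS} with
\begin{align}
&R=u\Psi_1\cosh^2\theta-v\Psi_2\sinh^2\theta,\nonumber\\
&(\partial_t-D_1\nabla^2)\Psi_1=M(v^2-\Psi_1),\nonumber\\
&(\partial_t-D_2\nabla^2)\Psi_2=M(uv-\Psi_2),
\label{MGS}
\end{align}
where $M=1/\lambda$. Their two-dimensional simulations recover GS patterns at
large $M$, and they suggested that any nonlinear chemistry can be treated
similarly. A later variant with a trilinear composite was also tested
numerically~\cite{DCM}.

For well-stirred systems, the replacement of higher-order reactions by fast
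bimolecular steps is classical~\cite{AGS,Wilhelm}, and convergence rates are
known even for the master equation~\cite{Plesa}. With diffusion, fast
intermediates have been eliminated rigorously from several
mechanisms~\cite{BCD,BP,TT}, and the GS model has been obtained as the limit of
a reversible system that is itself cubic~\cite{LW}. These are leading order
limits. Polynomial ordinary differential equations can also be made quadratic
exactly~\cite{Kerner}. The corresponding lifting of partial differential
equations~\cite{OPK} allows products of derivatives, and so leaves the class of
reaction diffusion systems. We know of no earlier bimolecular mechanism with
diffusing intermediates that is accurate beyond first order in their lifetime,
and of no general limit on the accuracy that a given number of them can reach.
Here we supply both.

A composite of lifetime $\tau$ and source $g$ obeys $(1+\tau L)\Psi=g$, with
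$L=\partial_t-D_\Psi\nabla^2$. It therefore reports
$g-\tau Lg+\tau^2L^2g-\cdots$ in place of $g$. In Eq.~\eqref{MGS} this leaves
the term $2M^{-1}D_1u|\nabla v|^2\cosh^2\theta$ in $R$, which no mixing angle
removes. The remedy is to mix copies of the \emph{same} composite with
\emph{different} lifetimes. For $j=1,\dots,k$ put
\begin{equation}
\tau_j=\frac jM,\qquad c_j=(-1)^{j-1}\binom kj .
\end{equation}
The $k$th difference of a polynomial of lower degree vanishes, so
\begin{equation}
\sum_jc_j=1,\qquad\sum_jc_j\tau_j^n=0\quad(1\le n<k).
\label{weights}
\end{equation}
This is Richardson extrapolation~\cite{Richardson}, carried out by the
reactions themselves, and it parallels the alternating heavy fields of Pauli
and Villars~\cite{PV}. Signed sums of fast species have been used before to
approximate nonlocal kernels~\cite{NTY} and vector fields~\cite{DPO}. We use
them to cancel the effects of a finite lifetime.

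Our first model, $A_k$, is Eq.~\eqref{GS} with $k$ composites,
\begin{equation}
R=v\sum_jc_j\Phi_j,\quad
\tau_j(\partial_t-D_\Phi\nabla^2)\Phi_j=uv-\Phi_j,
\label{A}
\end{equation}
for any $D_\Phi>0$. For example, $A_2$ has $R=v(2\Phi_1-\Phi_2)$ and as many
species as the MGS model.

Model $A_k$ is quadratic, but it removes $U$ at a rate that lacks a factor $u$,
so it is not of strict mass action form. This can be repaired by storing each
negatively weighted composite as its deficit from a multiple of $v$. Let
$\kappa$ be a large constant, $\gamma=2^{k-1}-1$, $\ell=\mu+\gamma\kappa u$
and $L_v=\partial_t-D_v\nabla^2$. Model $B_k$ is Eq.~\eqref{GS} with $2k$
composites $a_j,b_j$:
\begin{align}
&R=u\textstyle\sum_j|c_j|a_j-\gamma\kappa uv,\nonumber\\
&\tau_jL_vb_j=b_j(1-b_j-v/\kappa),\nonumber\\
&\tau_j(L_v+\ell)a_j=q_j-(b_j+v/\kappa)a_j.
\label{B}
\end{align}
Here $q_j=v^2$ for odd $j$, and
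$q_j=\kappa b_jv+\tau_j\kappa u\sum_i|c_i|a_i$ for even $j$. Every term is at
most quadratic, and every loss term contains the species that is lost. The rate
$R$ consists of the conversions $U+A_j\to V+A_j$ and $U+V\to2U$, which conserve
$u+v$ as the original step does.

To see why this works, put $p_j=a_j$ for odd $j$ and $p_j=\kappa v-a_j$ for even
$j$. Since $(L_v+\ell)v=u\sum_i|c_i|a_i$, one finds for \emph{both} parities
\begin{equation}
\tau_j(L_v+\ell)p_j=v^2-(b_j+v/\kappa)p_j,
\label{p}
\end{equation}
and $R=u\sum_jc_jp_j$. As $b_j+v/\kappa\to1$, the $p_j$ are copies of $v^2$ to
which Eq.~\eqref{weights} applies.

We work on $\mathbb R^d$ with bounded, uniformly continuous data and the
supremum norm. This includes periodic boxes of every size. Initially we take
$u,v\in[0,K]$, $b_j\in[2/3,1]$ and the remaining composites in $[0,K']$, with
$K,K'$ arbitrary. For $B_k$ we fix $\kappa\ge\kappa_0(K)$. All proofs are in
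the Supplementary Information.

\stmt{Result 1} \emph{Let $d,k\ge1$ and $t_0,T>0$. Consider $A_k$, $B_k$, or
the MGS model with any $\theta$ (for which $k=1$). There are $M_0$ and $C$ such
that the following hold for all $M\ge M_0$ and all such data.}

(a) \emph{The solution exists for all time and is bounded by $C$, and
$u,v\ge0$ for $t\ge t_0$. As $M\to\infty$, $(u,v)$ converges uniformly on
$[0,T]$ to the GS solution with the same initial values.}

(b) \emph{$|R-uv^2|\le CM^{-k}$ everywhere, for all $t\ge t_0$.}

(c) \emph{For every $t_1\ge t_0$, the GS solution that agrees with $(u,v)$ at
time $t_1$ stays within $CM^{-k}$ of it on $[t_1,t_1+T]$.}
\medskip

The composites need no preparation. For smooth data with a positive lower bound
they can be prepared so that (c) also holds with $t_1=0$. The estimate passes to
the patterns themselves. Suppose that a GS solution approaches an exponentially
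attracting set, such as the translates of a stable array of spots. Then the
fine-grained solution with the same initial $u,v$ ends up, and remains forever,
within $CM^{-k}$ of that set (Sec.~S3).

Could a cleverer mechanism do better? Consider any target system
\begin{equation}
\partial_tw=D\nabla^2w+P(w),
\label{target}
\end{equation}
with $D$ positive diagonal and $P$ polynomial, and any \emph{bimolecular
two-scale model} with $N$ composites $\psi$,
\begin{align}
&\partial_tw=D_\epsilon\nabla^2w+F(w,\psi;\epsilon),\nonumber\\
&\epsilon(\partial_t-\Gamma_\epsilon\nabla^2)\psi=G(w,\psi;\epsilon),
\qquad\epsilon=1/M.
\label{class}
\end{align}
Here $F,G$ are arbitrary polynomials of degree at most two in $(w,\psi)$. All
coefficients may depend smoothly on $\epsilon\in[0,1]$, so counterterms are
allowed. We require $D_0=D$ and that $\Gamma=\Gamma_0$ be positive diagonal.

We say that the model \emph{decouples} on an open set $\Omega$ of concentrations
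if two conditions hold. First, $G(w,h(w);0)=0$ for some smooth $h$ on $\Omega$,
with $\partial_\psi G$ invertible there. Second, let $\bar w$ solve
Eq.~\eqref{target} with any smooth $\Omega$-valued data that are constant
outside a ball. Then for some $T>0$ the model has solutions which converge
uniformly to $(\bar w,h(\bar w))$ on each $[t_0,T]$, $t_0>0$, with every
derivative bounded there uniformly in $M$. The three models above decouple in
this sense on $(0,K)^2$.

\stmt{Result 2} \emph{Let $P$ have degree at least three, and let the model
\eqref{class} decouple. Put $N_d=N$ for $d\ge3$ and $N_2=\max(N,2N-2)$. Then for
one of these families of solutions there are $t_0,c>0$ such that, for all large
$M$,
\begin{equation}
\sup_{[t_0,T]\times\mathbb R^d}|w-\tilde w|\ge c\,M^{-N_d}
\label{lower}
\end{equation}
for every solution $\tilde w$ of Eq.~\eqref{target}. For the MGS model the bound
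holds with $c/M$ on the right, for all $\theta$ and $d\ge1$.}
\medskip

Thus in three dimensions the best error attainable with $N$ composites is of
order exactly $M^{-N}$, and $A_N$ attains it. No finite model of this form is
exact. In the setting of Ref.~\cite{CGPP}, $d=N=2$, the optimum is $M^{-2}$,
which $A_2$ reaches and the MGS model does not. The reason is the one familiar
from the weak interactions. An exchange amplitude with $N$ poles vanishes at
large momentum, so it can imitate a contact vertex only to a finite order in the
momentum.

The construction is not tied to the GS kinetics. Replace each monomial $m$ of
degree at least three in $P_a$ by $w_a\sum_jc_jZ_j$, where $Z_j$ is a composite
that follows $m/w_a$. Products are built one factor at a time through
$\tau_jL\psi=w_b\psi'-\psi$, with $\psi'$ a concentration or the previous
product. If $w_a$ does not divide $m$, we build $m$ itself as a composite $\psi$
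and add $\tau_jLZ_j=\psi-w_aZ_j$. These are the usual chemical modules for
multiplication and division~\cite{Buisman}. Their diffusion constants are
arbitrary positive numbers independent of $j$. Because of the factor $w_a$, both
signs of $c_j$ give mass action terms.

\stmt{Result 3} \emph{Let Eq.~\eqref{target} be any mass action system and
$k\ge1$. The model just described is bimolecular and of mass action form, with at
most $k\deg m$ composites for each replaced monomial. Let $\bar w$ be a bounded
solution of Eq.~\eqref{target} on $[0,T]$ whose data have a positive lower bound.
Start the model from the same $w$ and any fixed nonnegative composites. For large
$M$ its solution exists on $[0,T]$, and $w\to\bar w$ uniformly. On each
$[t_0,T]$, $t_0>0$, $w$ lies within $CM^{-k}$ of an exact solution of
Eq.~\eqref{target}. Nonnegative data suffice if no division is needed.}
\medskip

No division is needed for the Brusselator or for the Schnakenberg and Schl\"ogl
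models.

In conclusion, the decoupling observed in Ref.~\cite{CGPP} is a theorem, and it
is the first member of a hierarchy in which each further composite buys one
further power of the lifetime. In three dimensions, and within the class
\eqref{class}, it can buy no more. Some limits should be kept in mind. Our
constants depend on $k$, and the cancellation needs tuned rate constants. As in
Ref.~\cite{CGPP}, the composites act catalytically, and Result 2 does not cover
mechanisms in which $F$ grows with $M$. Finally, under strict mass action we have
only located the number of composites needed for order $k$ in the GS model
between $k$ and $2k$.

\onecolumngrid
\section*{Supplementary Information}

Throughout, $\|\cdot\|$ is the supremum norm in space. Solutions of our
semilinear systems exist locally, are smooth for $t>0$, and continue as long as
they stay bounded. Mass action systems preserve nonnegativity.

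\subsection*{S1. Bounds for the GS model}

Bounds of the following kind are known on bounded domains~\cite{HMP}. We include
a proof on $\mathbb R^d$.

\stmt{Lemma 1} \emph{There is $K_*$ such that for each $K$ there are
$K_1\ge K$ and $T_*\ge1$ with the following property. GS solutions with data in
$[0,K]$ take values in $[0,K_1]$ for all $t$, and in $[0,K_*]$ for $t\ge T_*$.
Moreover $u\ge f(1-e^{-(\nu+K_1^2)t})/(\nu+K_1^2)$.}

\emph{Proof.} The maximum principle gives $0\le u\le f/\nu+Ke^{-\nu t}$. Let
$S_s=e^{s(D_v\nabla^2-\mu)}$, so that $\|\nabla^2S_s\|\le Ce^{-\mu s}/s$ and
$v(t)=S_tv_0+\int_0^tS_sR(t-s)\,ds$. Take $0<\eta\le\min(1,t)$. On $s>\eta$
substitute $R=f-(\partial_t-D_u\nabla^2+\nu)u$ and integrate by parts:
\[
\int_\eta^tS_sR(t-s)\,ds=\int_\eta^tS_sf\,ds+S_tu_0-S_\eta u(t-\eta)
+\int_\eta^t\big[(D_u-D_v)\nabla^2+\mu-\nu\big]S_su(t-s)\,ds .
\]
Dropping the negative term $-S_\eta u$, we obtain
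\begin{equation}
\|v(t)\|\le2Ke^{-\mu t}+\frac f\mu+\eta\sup_{[t-\eta,t]}\|uv^2\|
+C\int_\eta^t\Big(1+\frac1s\Big)e^{-\mu s}\|u(t-s)\|\,ds .
\label{logbound}
\end{equation}
For $t<\eta$ we simply have $\|v(t)\|\le K+\eta\sup\|uv^2\|$.

Let $V$ be the supremum of $\|v\|$ over a compact interval of existence
$[0,t']$, and choose $\eta=(1+V)^{-2}$. Then $V\le C_K[1+\log(1+V)]$. This bounds
$V$ in terms of $K$ and gives global existence.

Next take the supremum of $\|v(t)\|$ over all data in $[0,K]$, and let $V_\infty$
be its upper limit as $t\to\infty$. With $\eta=(1+V_\infty)^{-2}$,
Eq.~\eqref{logbound} gives
$V_\infty\le f/\mu+f/\nu+C(f/\nu)[1+\log(1+V_\infty)]$. This inequality does not
involve $K$, and it yields $K_*$ and $T_*$. The lower bound on $u$ follows from
$(\partial_t-D_u\nabla^2)u\ge f-(\nu+K_1^2)u$. \hfill$\square$

\subsection*{S2. Expansion of the composite fields}

The models of Results 1 and 3 have the form
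$\partial_tw=D\nabla^2w+F(w,\psi)$, with the composites sorted into $k$ families.
For $B_k$ we use the variables $b_j,p_j$. Family $j$ involves only $w$ and its own
members, and it depends on $j$ only through $\tau=\tau_j$. Its members can be
ordered so that each obeys $\tau L\psi=G$, where $G$ is one of
\begin{equation}
g-\psi,\qquad g-w_a\psi,\qquad b(1-b-v/\kappa),\qquad
v^2-(b+v/\kappa+\tau\ell)p .
\label{types}
\end{equation}
Here $g$ is a polynomial in $w$ and earlier members, and $L$ contains the
diffusion constant of the member in question.

Suppose that $w$ stays in a compact box $\mathcal W$. We require $w_a$ to have a
positive lower bound on $\mathcal W$ if a division by $w_a$ occurs. For $B_k$ we
require $u\ge0$ and $0\le v\le\kappa/3$. Apply the maximum principle to one member
after another. It shows that each has an invariant interval, independent of $M$,
containing its initial values: $[2/3,1]$ for $b$, and a sufficiently large
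$[-C,C]$ for the others. On these intervals the derivative of $G$ with respect to
the member itself satisfies $\partial_\psi G\le-\delta$ for a fixed $\delta>0$.
The constants below depend on the initial data only through $\mathcal W$ and these
intervals.

\stmt{Lemma 2} \emph{As long as $w\in\mathcal W$, every space-time derivative of
$(w,\psi)$ is bounded for $t\ge t_0>0$ by a constant independent of $M\ge1$ and of
$t$.}

\emph{Proof.} Call a derivative \emph{good} if it has such a bound for every
$t_0>0$. In the variables $Mt$ and $\sqrt Mx$ the system has bounded coefficients
and a bounded solution. Interior parabolic estimates~\cite{LSU} therefore give the
crude bound $\|\partial^\beta(w,\psi)\|\le C_{\beta,t_0}M^{|\beta|}$ for
$t\ge t_0$ and every space-time multi-index $\beta$.

We claim that if $\partial^{\beta'}w$ is good for all $\beta'\le\beta$, then
$\partial^\beta\psi$ is good. Use induction on the position of $\psi$ in its
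family and on $\beta$. For $\beta\ne0$ the function $z=\partial^\beta\psi$ solves
$\tau Lz-(\partial_\psi G)z=g_\beta$, where $g_\beta$ is a polynomial in
derivatives already known to be good. The maximum principle on $[t-t_0/2,t]$ gives
\[
\|z(t)\|\le Ce^{-\delta t_0/(2\tau)}M^{|\beta|}+\delta^{-1}\sup\|g_\beta\| .
\]
Since $\tau\le k/M$, this is bounded uniformly in $M$, which proves the claim.

Suppose that the spatial derivatives of $w$ up to order $n$ are good. By the claim,
so are those of $F(w,\psi)$. Duhamel's formula gives
\[
\|\nabla^{n+1}w(t)\|\le C\sigma^{-(n+1)/2}\|w(t-\sigma)\|
+C\sigma^{1/2}\sup_{[t-\sigma,t]}\|\nabla^nF\| .
\]
Taking $\sigma=t_0/2$ shows, by induction, that all spatial derivatives are good.
Finally, suppose that all derivatives of $w$ containing at most $n$ time
derivatives are good. The claim gives the same for $\psi$, and the equation for $w$
then gives it for $w$ with $n+1$. \hfill$\square$

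\stmt{Lemma 3} \emph{As long as $w\in\mathcal W$, the residual
$r=F(w,\psi)-P(w)$ satisfies $\|r(t)\|\le C(t_0)M^{-k}$ for $t\ge t_0$.}

\emph{Proof.} The four equations \eqref{types} can be rewritten as
\begin{equation}
\psi=g-\tau L\psi,\qquad\psi=\frac{g-\tau L\psi}{w_a},\qquad
b=1-\frac v\kappa-\tau\frac{Lb}b,\qquad
p=\frac{v^2-\tau(L+\ell)p}{b+v/\kappa}.
\label{iterate}
\end{equation}
The denominators are bounded away from zero. We claim that for every $n$
\begin{equation}
\psi_j=\sum_{i<n}\tau_j^i\,\psi^{(i)}[w]+\Ord(M^{-n}),
\label{series}
\end{equation}
where the remainder estimate holds for all derivatives. The $\psi^{(i)}[w]$ are
expressions in $w$ and its space-time derivatives which \emph{do not depend on
$j$}.

For $n=0$ this is Lemma 2. If it holds for $n$, the terms of Eq.~\eqref{iterate}
carrying a factor $\tau$ are known up to $\Ord(M^{-n-1})$. The other terms involve
only $w$ and earlier members. Induction along the family and Taylor's formula thus
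give the claim for $n+1$.

By Eq.~\eqref{weights}, $\sum_jc_j\psi_j=\psi^{(0)}+\Ord(M^{-k})$. The leading terms
are $uv$ for $\Phi_j$, $v^2$ for $p_j$ and $m/w_a$ for $Z_j$. For the MGS model they
are $v^2$ and $uv$, and $\cosh^2\theta-\sinh^2\theta=1$. In every case
$F=P+\Ord(M^{-k})$. \hfill$\square$

\stmt{Lemma 4} \emph{Let $\bar w$ be a bounded solution of Eq.~\eqref{target} on
$[0,T]$ with $\bar w(0)=w(0)$. Suppose that for some $\rho>0$ the solution $w$ lies
in $\mathcal W$ as long as $\|w-\bar w\|\le\rho$. Then for large $M$ it exists on
$[0,T]$, and $\sup_{[0,T]}\|w-\bar w\|\to0$ as $M\to\infty$, uniformly in the data.}

\emph{Proof.} Until $\|w-\bar w\|$ reaches $\rho$, the composites stay in their
intervals, so $\|r\|\le C_1$, and Lemma 3 applies. Let $\Lambda$ be a Lipschitz
constant for $P$ on the values involved. Duhamel's formula and Gronwall's inequality
give
\[
\|w(t)-\bar w(t)\|\le e^{\Lambda T}\int_0^t\|r\|\,ds
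\le e^{\Lambda T}\big[C_1t_0+C(t_0)TM^{-k}\big].
\]
Choose first $t_0$ small and then $M$ large. The right side becomes as small as we
please, so $\rho$ is never reached. \hfill$\square$

\subsection*{S3. Proofs of Results 1 and 3}

\emph{Result 1.} Enlarge $K$ so that $K\ge K_*+1$, and set $\kappa_0=3(K_1+1)$. Take
$\mathcal W=[0,K_1+1]^2$ for the mass action models $B_k$ and MGS, and
$\mathcal W=[-1,K_1+1]^2$ for $A_k$. Lemma 4 applies with $\rho=1$ and gives the
convergence in (a). In $A_k$ we always have $v\ge0$, because its equation is linear
and homogeneous in $v$ for given $\Phi_j$.

For large $M$, Lemma 4 makes the error on $[0,T_*]$ smaller than both $1$ and the
lower bound of Lemma 1 for $u$ at time $T_*$. At that time $(u,v)$ is therefore
again in $[0,K]^2$, and the composites are still in their invariant intervals. The
argument can be repeated indefinitely with the same $M_0$. Hence $w\in\mathcal W$
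for all time, and Lemma 3 gives (b).

In $A_k$, Lemmas 1 and 4 give $u(t_0)>0$ for large $M$. By (b),
$(\partial_t-D_u\nabla^2+\nu+v^2)u\ge f-CM^{-k}>0$ afterwards, so $u$ stays
nonnegative. This completes (a). The Gronwall estimate of Lemma 4, started at $t_1$
and combined with (b), gives (c). Lemma 2 and Eq.~\eqref{series} also show that the
three models decouple in the sense required by Result 2. \hfill$\square$

\medskip
\emph{Prepared data.} Let $u_0,v_0$ have bounded derivatives of all orders and a
positive lower bound, and let $\bar w$ be the GS solution. Let $\bar\psi_j$ be the
sum in Eq.~\eqref{series} with $n=k$, evaluated on $\bar w$. By construction,
$(\bar w,\bar\psi)$ solves all equations of the model, those of the composites being
written as $\tau L\psi=G$, up to $\Ord(M^{-k})$ on $[0,T]$. For large $M$ the values
$\bar\psi(0)$ are allowed initial data for a suitable $K'$, and we start from them.
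Subtracting the equations and using the damping in the maximum principle, member by
member, gives
\[
\|\psi(t)-\bar\psi(t)\|\le C\sup_{s\le t}\|w(s)-\bar w(s)\|+CM^{-k}.
\]
Gronwall's inequality for $w-\bar w$ then gives $\|w-\bar w\|\le CM^{-k}$ on $[0,T]$.

\medskip
\emph{Patterns.} Let $\mathcal S$ be a bounded set of states which attracts
exponentially. This means that nonnegative GS solutions obey
$\operatorname{dist}(\bar w(t),\mathcal S)\le
C_0e^{-\alpha t}\operatorname{dist}(\bar w(0),\mathcal S)$, with $\alpha>0$, whenever
the initial distance is at most $\rho$. All states may be restricted to a given
periodic box. Choose $T$ with $C_0e^{-\alpha T}\le1/2$.

If the GS solution tends to $\mathcal S$, then (a) gives a time $t_1\ge t_0$ at which
$\operatorname{dist}(w,\mathcal S)\le\rho$ for all large $M$. By (c), the distances
$d_n$ at the times $t_1+nT$ satisfy $d_{n+1}\le d_n/2+CM^{-k}\le\rho$. Between these
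times the distance is at most $C_0d_n+CM^{-k}$. Hence
$\limsup_{t\to\infty}\operatorname{dist}(w(t),\mathcal S)\le(2C_0+1)CM^{-k}$.

\medskip
\emph{Result 3.} The form of the model and the number of composites are clear from the
construction. Mass action implies $P_a\ge-Cw_a$ on bounded sets of nonnegative
concentrations, so $\bar w$ has a positive lower bound on $[0,T]$. Take for
$\mathcal W$ a box with positive lower ends whose interior contains the closure of the
range of $\bar w$. If there is no division, take the lower ends to be zero, which $w$
cannot cross. Lemma 4 gives existence and convergence. Lemma 3 and Gronwall's
inequality show that the solution of Eq.~\eqref{target} through $w(t_0)$ stays within
$CM^{-k}$ of $w$ on $[t_0,T]$. \hfill$\square$

\subsection*{S4. Proof of Result 2}

\emph{Step 1: the derivative expansion.} Consider formal series
$\sum_n\epsilon^nq_n[w]$, where $q_n$ is a polynomial in spatial derivatives of $w$ with
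coefficients smooth in $w\in\Omega$. Call such a series \emph{admissible} if each
monomial of $q_n$ contains at most $2n$ derivatives in total. Its \emph{principal part},
denoted by a hat, retains the monomials with exactly $2n$. By the chain rule and
Taylor's formula, admissibility is preserved by $\epsilon\nabla^2$ and by composition
with smooth functions. Both operations commute with taking principal parts, provided
that any explicit $\epsilon$ in the smooth function is set to zero.

The implicit function theorem turns the second equation of \eqref{class} into
\begin{equation}
\psi=H\big(w,\ \epsilon(\partial_t-\Gamma_\epsilon\nabla^2)\psi,\ \epsilon\big),
\qquad H(w,0,0)=h(w),
\label{H}
\end{equation}
with $H$ smooth. For the solutions under consideration, $\psi=h(w)+\Ord(\epsilon)$ on
$[t_0,T]$, together with all derivatives.

Suppose that $\psi$ equals an admissible series up to $\Ord(\epsilon^n)$ in this sense.
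Then $\epsilon\partial_tw=\epsilon D_\epsilon\nabla^2w+\epsilon F$ equals an admissible
series up to $\Ord(\epsilon^{n+1})$, with principal part $\epsilon D\nabla^2w$. By the
chain rule, the second argument of $H$ is admissible up to $\Ord(\epsilon^{n+1})$, and
by Eq.~\eqref{H} so is $\psi$. Thus $\psi$ has an admissible asymptotic series, the same
for all these solutions. So does the residual
\[
r=\partial_tw-D\nabla^2w-P(w)\sim\sum_n\epsilon^nr_n[w].
\]
Taking principal parts, and writing $F,G$ for their values at $\epsilon=0$, we get
\begin{equation}
G(w,\hat\psi)+\epsilon\Gamma\nabla^2\hat\psi\equiv0,\qquad
\hat r\equiv F(w,\hat\psi)-P(w).
\label{principal}
\end{equation}
Here $\equiv$ means equality up to terms containing $\nabla^2w$, or one of its
derivatives, as a factor. The time derivative of $\hat\psi$ and the counterterm
$(D_\epsilon-D)\nabla^2w$ contribute only such terms.

\medskip
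\emph{Step 2: a nonzero coefficient forces an error.} Suppose that $r_n$ is the first
coefficient that does not vanish identically. Cut off a suitable Taylor polynomial to
obtain smooth $\Omega$-valued data, constant outside a ball, with $r_n[w_0](0)\ne0$. By
continuity, $r_n[\bar w]$ is not identically zero on $(t_0,T)$ for small $t_0$. Choose a
smooth $\zeta$, compactly supported in $(t_0,T)\times\mathbb R^d$, with
$\int\zeta\cdot r_n[\bar w]\ne0$.

Uniform convergence and the bounds on all derivatives imply that the derivatives of $w$
converge too. Hence $\epsilon^{-n}r\to r_n[\bar w]$ uniformly, and
$|\int\zeta\cdot r|\ge c\,\epsilon^n$. On the other hand, for any solution $\tilde w$ of
Eq.~\eqref{target} within distance $1$ of $w$,
\[
\Big|\int\zeta\cdot r\Big|
=\Big|\int(w-\tilde w)\cdot(\partial_t+D\nabla^2)\zeta
+\zeta\cdot\big(P(w)-P(\tilde w)\big)\Big|\le C\sup|w-\tilde w| .
\]
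So $\sup|w-\tilde w|\ge c'\epsilon^n$ for every solution $\tilde w$.

For the MGS model $r_0=0$, and the $v$ component of $r_1$ is
\[
-\cosh^2\theta\;u(\partial_t-D_1\nabla^2)v^2
+\sinh^2\theta\;v(\partial_t-D_2\nabla^2)(uv),
\]
with time derivatives eliminated by the GS equations. The coefficient of $|\nabla v|^2$
is $2D_1u\cosh^2\theta\ne0$. This proves the last statement of Result 2. For the first,
it remains to show that $r_0,\dots,r_{N_d}$ cannot all vanish. Assume that they do, so
that $\hat r=\Ord(\epsilon^{N_d+1})$ as a formal series.

\medskip
\emph{Step 3: three-body amplitudes.} Since $\deg P\ge3$, there are a component $a$, a
vector $e$ and a nonempty open $\Omega'\subset\Omega$ on which $P_a'''(e,e,e)\ne0$. For
$w_*\in\Omega'$, insert
\[
w=w_*+e\sum_{i=1}^3\delta_i\,e^{\xi_i\cdot x}
\]
into Eq.~\eqref{principal}. For $S\subset\{1,2,3\}$, let $\psi_S$ be the coefficient of
$\prod_{i\in S}\delta_ie^{\xi_i\cdot x}$ in the Taylor expansion of $\hat\psi$. At each
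order in $\epsilon$ the resulting identities are polynomial in the $\xi_i$, so they remain
true for complex $\xi_i$. We choose $\xi_i\cdot\xi_i=0$, which kills all terms containing
$\nabla^2w$. Testing with harmonic exponentials in this way is borrowed from inverse
problems~\cite{Calderon,LLLS}. We take
\begin{align*}
d\ge3:&\quad\xi_1=(0,-\mathrm i,1),\quad\xi_2=(1,\mathrm i,0),\quad
\xi_3=(-1,\mathrm i,0),\\
d=2:&\quad\xi_1=(1,\mathrm i),\quad\xi_2=-\xi_1,\quad\xi_3=(1,-\mathrm i)/2,
\end{align*}
padded with zeros if $d>3$. In both cases $\xi_1+\xi_2+\xi_3$ is also null. Put
$s=2\epsilon$ and $s_{ij}=\epsilon(\xi_i+\xi_j)\cdot(\xi_i+\xi_j)$. Then
$(s_{12},s_{13},s_{23})$ equals $(s,s,-2s)$ for $d\ge3$ and $(0,s,-s)$ for $d=2$.

At the point $(w_*,h(w_*))$, put $J=\partial_\psi G$ and $\varphi=\partial_\psi F_a$. Let
$G''$ and $F_a''$ be the constant Hessians, and define
\[
y=(e,h'(w_*)e),\qquad Q=J^{-1}\Gamma,\qquad z=-J^{-1}G''(y,y).
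\]
The matrix $Q$ is invertible because every composite diffuses. Since $G$ is quadratic, the
first equation of \eqref{principal} gives in turn
\[
\psi_i=h'(w_*)e,\qquad\psi_{ij}=(1+s_{ij}Q)^{-1}z,\qquad
\psi_{123}=-J^{-1}\sum_{i<j}G''\big(y,(0,\psi_{ij})\big).
\]
Define a linear form $\chi$ on $\mathbb R^N$ by
\[
\chi\omega=F_a''\big(y,(0,\omega)\big)-\varphi J^{-1}G''\big(y,(0,\omega)\big).
\]
Since $F$ is quadratic as well, the coefficients of $\delta_1\delta_3$ and of
$\delta_1\delta_2\delta_3$ in $\hat r_a$ give
\begin{align}
F_a''(y,y)+\varphi(1+sQ)^{-1}z&=P_a''(e,e)+\Ord(s^{N_d+1}),\label{two}\\
\sum_{i<j}\chi(1+s_{ij}Q)^{-1}z&=P_a'''(e,e,e)+\Ord(s^{N_d+1}).\label{three}
\end{align}
We now compare powers of $s$. Equation~\eqref{two} gives $\varphi Q^nz=0$ for $1\le n\le N$.
At order zero, Eq.~\eqref{three} gives
\begin{equation}
3\chi z=P_a'''(e,e,e)\ne0 .
\label{nonzero}
\end{equation}
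For $d\ge3$ its order $n$ is $[2+(-2)^n]\chi Q^nz=0$, so $\chi Q^nz=0$ for $2\le n\le N$. For
$d=2$ it is $[1+(-1)^n]\chi Q^nz=0$, so $\chi Q^nz=0$ for even $n$ with $2\le n\le2N-2$.

\medskip
\emph{Step 4: counting dimensions.} Suppose first that $\varphi=0$ for all $w_*\in\Omega'$.
Differentiating this identity in the direction $e$ gives $F_a''(y,(0,\cdot))=0$. Then
$\chi=0$, contrary to Eq.~\eqref{nonzero}. We may therefore choose $w_*$ with $\varphi\ne0$.

Let $\mathcal K$ be the span of $z,Qz,Q^2z,\dots$, and let $n_0\le N$ be its dimension. The
matrix $Q$ is invertible on $\mathcal K$, so any $n_0$ consecutive vectors $Q^nz$ span
$\mathcal K$. Since $\varphi$ annihilates $Qz,\dots,Q^Nz$, it vanishes on $\mathcal K$, and
therefore $n_0\le N-1$.

It follows that $z$ lies in the span of $Q^2z,\dots,Q^Nz$. The Cayley-Hamilton theorem for
the invertible map $Q^2$ on $\mathcal K$ shows that $z$ also lies in the span of
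$Q^2z,Q^4z,\dots,Q^{2N-2}z$. (For $N=1$ both statements say that $z=0$.) The first gives
$\chi z=0$ when $d\ge3$, and the second gives $\chi z=0$ when $d=2$. This contradicts
Eq.~\eqref{nonzero}. Hence some $r_n$ with $n\le N_d$ is nonzero, and Step 2 gives
Eq.~\eqref{lower}. \hfill$\square$

\end{document}
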